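\documentclass{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\dD}{\mathscr D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[A short proof of unusual spectral asymptotics]{A short proof of
the unusual spectral asymptotics of the operator $-d^2/dr^2-1/(4r^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirsten, Loya and Park showed that non-Friedrichs realizations of
$-d^2/dr^2-1/(4r^2)$ on an interval have inverse logarithms in their
resolvent and heat traces, and a logarithmic branch point in their zeta
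functions. We give a short, self-contained proof that treats all separated
boundary conditions at once. A single integration writes the trace of the
resolvent as the sum of two endpoint terms. The term from the singular
endpoint is, up to a negligible error, a continuous superposition of powers.
The textbook passage from resolvent to heat trace to zeta function therefore
applies unchanged, and the branch cut appears as a continuum of simple poles.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A zeta function with a branch point}

The heat trace of the Laplacian on a closed manifold has an expansion in
powers of $t$, and as a consequence its zeta function is meromorphic on $\C$;
see \cite{Gi}. Consider instead
\[
\Delta:=-\frac{d^2}{dr^2}-\frac1{4r^2}\qquad\text{on }(0,R],
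\]
which after conjugation by $r^{1/2}$ is the Laplacian of a disk acting on
radial functions. This operator needs a boundary condition at $r=0$. With the
Friedrichs condition the classical picture survives \cite{BS,FMP,Mo}.
Kirsten, Loya and Park \cite{KLP} discovered that with any other condition at
$r=0$ the zeta function branches at the origin. Our purpose is to give a short
proof of their theorem.

\subsection{Self-adjoint realizations}

Let $\dD_{\max}$ consist of the $\phi\in L^2([0,R])$ for which the
distribution $\Delta\phi$ on $(0,R)$ lies in $L^2([0,R])$. As we check in
Section \ref{sec-dom}, each such $\phi$ is $C^1$ on $(0,R]$ and satisfies
\begin{equation}\label{c12}
\phi=c_1\,r^{1/2}+c_2\,r^{1/2}\log r+\cO(r^{3/2})\qquad(r\to0)
\end{equation}
for some constants $c_1,c_2$. For $\theta_1,\theta_2\in[0,\pi)$ we write
$\Delta_L$, as in \cite{KLP}, for the restriction of $\Delta$ to the
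$\phi\in\dD_{\max}$ with
\begin{equation}\label{bc}
\cos\theta_1\,c_1+\sin\theta_1\,c_2=0,\qquad
\cos\theta_2\,\phi'(R)+\sin\theta_2\,\phi(R)=0.
\end{equation}
The Friedrichs condition is $\theta_1=\pi/2$. Our argument will show that
$\Delta_L$ is self-adjoint and bounded below, with trace class resolvent. We
denote its eigenvalues by $\la_j$ and put
$\zeta(s,\Delta_L):=\sum_{\la_j\ne0}\la_j^{-s}$. For the finitely many negative
$\la_j$, any value of $\log\la_j$ may be used. All other logarithms and powers
are principal.

\subsection{The resolvent, heat kernel, and zeta function}

\begin{theorem}[{Kirsten--Loya--Park \cite[Theorem 1.2]{KLP}}]\label{thm-main}
Let $\theta_1,\theta_2\in[0,\pi)$ with $\theta_1\ne\pi/2$, and put
$\kappa=\log2-\gamma-\tan\theta_1$, with $\gamma$ Euler's constant. There are
constants $b_k$ and $\beta_k$ for which the following hold.
\begin{enumerate}[(1)]
\item In each sector $|\arg(-\la)|\le\pi-\delta$ with $\delta>0$,
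\[
\Tr(\Delta_L-\la)^{-1}\sim\frac1{(-\la)(\log(-\la)-2\kappa)}
+\sum_{k=1}^\infty b_k(-\la)^{-k/2}\qquad(|\la|\to\infty).
\]
\item For $t\to0^+$,
\[
\Tr(e^{-t\Delta_L})\sim\frac1\pi\,\Im\int_1^\infty
\frac{e^{-t\xi}\,d\xi}{\xi(\log\xi+i\pi-2\kappa)}
+\sum_{k=0}^\infty\beta_k\,t^{(k-1)/2}.
\]
\item The series $\zeta(s,\Delta_L)$ converges for $\Re s>1/2$, and
\[
\zeta(s,\Delta_L)=-\frac{e^{-2s\kappa}\sin\pi s}{\pi}\,\log s+\zeta_L(s),
\]
where $\zeta_L$ continues holomorphically to $\C$ apart from at most simple
poles at $s=1/2-k$, $k=0,1,2,\dots$. Thus $s=0$ is a logarithmic branch point
of $\zeta(s,\Delta_L)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (1) and (2) the first term is kept whole, and truncating the series leaves
an error of the order of the first omitted power. In (3) the words ``at most''
are necessary; see Remark \ref{rem-poles}.
\end{remark}

\subsection{Two identities, and earlier proofs}

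The proof rests on two identities from calculus. First, if $u$ and $v$ solve
$(r\psi')'=zr\psi$, then by the product rule
\begin{equation}\label{lommel}
2z\,ruv=\frac d{dr}\Big(zr^2uv-(ru')(rv')\Big).
\end{equation}
The diagonal of the Green function is a multiple of such a product $ruv$, so
the trace of the resolvent is the sum of a term at $r=0$ and a term at $r=R$.
These give precisely the two terms in (1). Second,
\begin{equation}\label{powers}
\frac{1-e^{2\kappa N}z^{-N}}{z(\log z-2\kappa)}
=\int_0^N z^{-1-w}\,e^{2\kappa w}\,dw .
\end{equation}
Hence (1) is an ordinary expansion in powers of $z=-\la$, except that the
exponents fill a half-line. Parts (2) and (3) follow by integrating over $w$ the
usual correspondence
\[
z^{-1-w}\quad\longmapsto\quad\frac{t^w}{\Gamma(1+w)}\quad\longmapsto\quad
\frac1{\Gamma(s)\,\Gamma(1+w)\,(s+w)} .
\]

For comparison, the proof in \cite{KLP} starts with the Dirichlet condition at
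$R$. It identifies the resolvent trace with the logarithmic derivative of a
characteristic function, and differentiates the asymptotic expansion of that
function. The logarithmic term is then followed through two contour
deformations, one for the zeta function and one for the heat trace. The other
conditions at $R$ are reached by gluing a parametrix and using Seeley's
resolvent estimates. See \cite{KLP2} for an extension to conic manifolds.
Vertman \cite{Ve} rederived the heat expansion from Mooers' construction
\cite{Mo} of the heat kernel on the half-line, the regular endpoint being added
by Duhamel's principle. Another route is Krein's formula, used by Aissiou,
Hillairet and Kokotov \cite{AHK} for point interactions on surfaces and by
Allan \emph{et al.}\ \cite{Al} for Bessel operators on the half-line. It gives
a comparison with the Friedrichs realization, whose expansion must be supplied
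separately.

The closest work to ours is that of Fucci, Piorkowski and Stanfill \cite{FPS}.
They integrate the Green function of a general quasi-regular Sturm--Liouville
operator by differentiating solutions in the spectral parameter. This gives the
logarithmic derivative formula for all boundary conditions, without gluing, and
they then obtain the branch point by the contour method. Our Proposition
\ref{prop-trace} is an explicit form of the same trace formula. Deriving it
from \eqref{lommel} removes the need for a characteristic function, for
extension theory, and for any differentiation in the spectral parameter. After
that, \eqref{powers} removes the contour deformations.

The ingredients are classical. Identity \eqref{lommel} is Lommel's integral
\cite[\S5.11]{Wa}; the appendix of \cite{KLP} applies it separately to $J_0^2$,
$J_0Y_0$ and $Y_0^2$. Identity \eqref{powers} underlies the Laplace transform of
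Volterra's function $\nu$ \cite[\S18.3]{Er}. Functions of this type are known to
occur in the heat kernel of a point interaction in the plane \cite{ABD}; for the
link with broken scale invariance see \cite{DDLO}. The proof of Theorem
\ref{thm-main} quotes only Mercer's theorem and textbook properties of $I_0$,
$K_0$ and $\Gamma$.

Section \ref{sec-dom} contains the preliminaries. Parts (1), (2) and (3) are
proved in Sections \ref{sec-res}, \ref{sec-heat} and \ref{sec-zeta}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The maximal domain and the Bessel solutions}\label{sec-dom}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The substitution $\phi=r^{1/2}\psi$ identifies $L^2([0,R])$ with
$\cH=L^2([0,R],r\,dr)$, and $\Delta$ with $P\psi=-r^{-1}(r\psi')'$. If
$P\psi=f\in\cH$, then $(r\psi')'=-rf$, and $\int_0^r|f|\,\rho\,d\rho\le r\|f\|$
by the Cauchy--Schwarz inequality. Integrating twice shows that $\psi$ is $C^1$
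on $(0,R]$ and
\begin{equation}\label{near0}
r\psi'=c_2(\psi)+\cO(r),\qquad \psi=c_1(\psi)+c_2(\psi)\log r+\cO(r).
\end{equation}
This proves \eqref{c12}. The condition at $R$ in \eqref{bc} becomes
\[
B\psi:=p\,\psi'(R)+q\,\psi(R)=0,\qquad
p=\cos\theta_2,\quad q=\sin\theta_2+\frac{\cos\theta_2}{2R},
\]
and $(p,q)\ne(0,0)$.

The modified Bessel functions $I_0,K_0$ form a basis of solutions of
$(yg')'=yg$. We use the following facts \cite[9.6.12--13 and 9.7.1--4]{AS}.
\begin{enumerate}[(a)]
\item As $y\to0$, $I_0(y)\to1$ and $K_0(y)=\log2-\gamma-\log y+o(1)$.
\item As $|y|\to\infty$ with $|\arg y|\le\pi/2-\delta$, both
$\sqrt{2\pi y}\,e^{-y}I_0(y)$ and $\sqrt{2\pi y}\,e^{-y}I_0'(y)$ have asymptotic
power series in $1/y$ with constant term $1$, while $K_0(y)$ and $K_0'(y)$ are
bounded.
\end{enumerate}

For large $|z|$ with $|\arg z|<\pi$, put $x=\sqrt z$ and
\[
I(r)=I_0(xr),\qquad K(r)=K_0(xr),\qquad
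\eps=\frac1{\log x-\kappa},\qquad u=I+\eps K .
\]
These three functions of $r$ lie in $\cH$ and solve $(P+z)\psi=0$. By (a), the
pair $(c_1,c_2)$ is $(1,0)$ for $I$ and $(\eps\tan\theta_1,-\eps)$ for $u$. So
the solutions that satisfy the boundary condition at $0$ are exactly the
multiples of $u$.

\begin{lemma}\label{lem-asymp}
As $|z|\to\infty$ with $|\arg z|\le\pi-\delta$, we eventually have $Bu\ne0$, and
\[
\frac{BI}{Bu}=1+\cO(|z|^{-\infty}),\qquad
\frac R{2z}\,\frac{pz\,u(R)+q\,u'(R)}{Bu}\sim\sum_{k=1}^\infty b_k\,z^{-k/2},
\]
where $b_1=R/2$ and the $b_k$ do not depend on $\theta_1$.
\end{lemma}

\begin{proof}
Let $E=e^{xR}/\sqrt{2\pi xR}$. In the sector, $|E|$ grows faster than any power
of $|x|$. By (b), the functions $u(R)/E$ and $u'(R)/E$ therefore have the same
expansions in descending integer powers of $x$ as $I(R)/E$ and $I'(R)/E$, with
leading terms $1$ and $x$. Thus $Bu/E$ and $BI/E$ share one expansion, whose
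leading term is $px$ if $p\ne0$ and $q$ if $p=0$. The expansion of
$(pz\,u(R)+q\,u'(R))/E$ begins with $px^2$ or $qx$, respectively. Now divide.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trace of the resolvent}\label{sec-res}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use Mercer's theorem \cite[\S98]{RN} in the following form: a positive
operator on $L^2([0,R])$ with a continuous kernel on $[0,R]^2$ is trace class,
and its trace is the integral of the kernel over the diagonal.

\begin{proposition}\label{prop-trace}
The operator $\Delta_L$ is self-adjoint and bounded below, with trace class
resolvent. For $|\arg z|\le\pi-\delta$ and $|z|$ large,
\begin{equation}\label{trace}
\Tr(\Delta_L+z)^{-1}=\frac\eps{2z}\,\frac{BI}{Bu}
+\frac R{2z}\,\frac{pz\,u(R)+q\,u'(R)}{Bu}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $z_0>e^{2\kappa}$ so that $Bu\ne0$ for all real $z\ge z_0$, and take such
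a $z$. Then $\Delta_L+z$ is injective. Let $v$ solve $(P+z)v=0$ with $v(R)=p$ and
$v'(R)=-q$, so that $Bv=0$. As a combination of $I$ and $K$, it satisfies
\eqref{near0}. For each solution $\psi$, the Wronskian $r(\psi'v-\psi v')$ is
constant, and its value at $R$ is $R\,B\psi$. Taking $\psi=u$, and then $\psi=I$
with $r\to0$, we obtain
\[
W:=r(u'v-uv')=R\,Bu,\qquad c_2(v)=-R\,BI .
\]
For $f\in\cH$ put
\[
Gf(r)=\frac{v(r)}W\int_0^r uf\,\rho\,d\rho+\frac{u(r)}W\int_r^R vf\,\rho\,d\rho .
\]
Differentiation gives $(P+z)Gf=f$ and $B(Gf)=0$. By Cauchy--Schwarz, $Gf$ differs
from a multiple of $u$ by $\cO(r\log^2r)$ as $r\to0$, so it lies in $\cH$ and
satisfies the condition at $0$. Therefore $(\Delta_L+z)^{-1}$ exists, and on
$L^2([0,R])$ it has the kernel
\[
W^{-1}\sqrt{r\rho}\;u(\min(r,\rho))\,v(\max(r,\rho)),
\]
which is real, symmetric and continuous on $[0,R]^2$. It follows that $\Delta_L$
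is self-adjoint with compact resolvent. Since $z\ge z_0$ was arbitrary, the
spectrum lies in $(-z_0,\infty)$, so $(\Delta_L+z)^{-1}$ is positive. By Mercer's
theorem, \eqref{lommel} and \eqref{near0},
\[
2zW\,\Tr(\Delta_L+z)^{-1}=\int_0^R2z\,ruv\,dr
=c_2(u)\,c_2(v)+R^2\big(pz\,u(R)+q\,u'(R)\big).
\]
As $c_2(u)c_2(v)=\eps R\,BI$, this is \eqref{trace} for $z\ge z_0$. Both sides of
\eqref{trace} are holomorphic for large $|z|$ in each sector, so the identity
extends there.
\end{proof}

Since $\eps/(2z)=1/(z(\log z-2\kappa))$, Proposition \ref{prop-trace} and Lemma
\ref{lem-asymp} prove Theorem \ref{thm-main} (1), with $\la=-z$.

We collect the exponents and coefficients of this expansion in a measure on
$[-1/2,\infty)$. With $\delta_a$ the unit mass at $a$, let
\[
d\mu(w):=\sum_{k=1}^\infty b_k\,\delta_{k/2-1}
+e^{2\kappa w}\,\mathbf 1_{\{w>0\}}\,dw .
\]
By \eqref{powers}, part (1) says that for every integer $N\ge1$,
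\begin{equation}\label{res-mu}
\Tr(\Delta_L+z)^{-1}=\int_{w\le N}z^{-1-w}\,d\mu(w)+\cO(|z|^{-1-N}).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The heat trace}\label{sec-heat}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proposition}\label{prop-heat}
For every integer $N\ge1$,
\begin{equation}\label{heat-mu}
\Tr(e^{-t\Delta_L})=\int_{w\le N}\frac{t^w}{\Gamma(1+w)}\,d\mu(w)+\cO(t^N)
\qquad(t\to0^+).
\end{equation}
\end{proposition}

\begin{proof}
Let $\cC$ be the boundary of $\{|y|\ge1,\ |\arg y|\le3\pi/4\}$, traversed from the
lower to the upper half-plane. For small $t$ all the points $-t\la_j$ lie in
$(-\infty,1)$, and Cauchy's formula gives
\[
\Tr(e^{-t\Delta_L})=\sum_j\frac1{2\pi i}\int_\cC\frac{e^y\,dy}{y+t\la_j}
=\frac1{2\pi i}\int_\cC e^y\,\Tr(\Delta_L+y/t)^{-1}\,\frac{dy}t .
\]
The interchange is allowed because $|y+t\la_j|\ge t\la_j/\sqrt2$ on $\cC$, and
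$\sum_{\la_j>0}\la_j^{-1}$ converges. Now insert \eqref{res-mu} with $z=y/t$. As
$e^y$ is integrable on $\cC$, the error contributes $\cO(t^N)$. The main term is
evaluated by Fubini's theorem and Hankel's formula
$\frac1{2\pi i}\int_\cC e^yy^{-1-w}\,dy=1/\Gamma(1+w)$.
\end{proof}

Introduce the entire function $h$ and Volterra's function $\nu$ by
\[
h(w):=\frac{e^{2\kappa w}}{\Gamma(1+w)},\qquad
\nu(y):=\int_0^\infty\frac{y^w}{\Gamma(1+w)}\,dw\quad(y>0).
\]
Since $h$ is integrable on $(0,\infty)$, we have
$\int_N^\infty t^wh(w)\,dw=\cO(t^N)$, and \eqref{heat-mu} reads
\begin{equation}\label{heat-nu}
\Tr(e^{-t\Delta_L})\sim\nu(e^{2\kappa}t)
+\sum_{k=1}^\infty\frac{b_k}{\Gamma(k/2)}\,t^{k/2-1}.
\end{equation}
This is already a complete expansion. To put it in the form stated in Theorem
\ref{thm-main} we use an identity of Ramanujan \cite[Ch.~XI]{Ha}, whose classical
proof we recall.

\begin{lemma}\label{lem-ram}
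For $y>0$,
\[
\nu(y)=e^y-\eta(y),\qquad\text{where}\quad
\eta(y):=\int_0^\infty\frac{e^{-y\xi}\,d\xi}{\xi(\pi^2+\log^2\xi)}.
\]
\end{lemma}

\begin{proof}
Differentiating $\nu$ moves the lower limit of its integral to $-1$. Using the
formulas $\Gamma(w)\Gamma(1-w)=\pi/\sin\pi w$ and
$\int_0^1\xi^w\sin\pi w\,dw=\pi(1+\xi)/(\pi^2+\log^2\xi)$, we get
\[
\nu'-\nu=\int_0^1\frac{y^{-w}\,dw}{\Gamma(1-w)}
=\int_0^1\frac{\sin\pi w}\pi\int_0^\infty e^{-y\xi}\xi^{w-1}\,d\xi\,dw
=\eta-\eta'.
\]
So $\nu+\eta$ is a multiple of $e^y$. Finally, $\nu(0^+)=0$ and $\eta(0^+)=1$.
\end{proof}

Taking $y=e^{2\kappa}t$ and replacing $\xi$ by $e^{-2\kappa}\xi$, we find
\[
\nu(e^{2\kappa}t)=\exp(e^{2\kappa}t)+\frac1\pi\int_0^\infty
\Im\Big(\frac{e^{-t\xi}}{\xi(\log\xi+i\pi-2\kappa)}\Big)\,d\xi .
\]
The exponential and the part of the integral over $(0,1)$ are entire functions
of $t$. Absorbing their Taylor series into the sum in \eqref{heat-nu} proves
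Theorem \ref{thm-main} (2).

\begin{remark}
The expansion in inverse logarithms found in \cite[\S8]{KLP} can also be read
off from \eqref{heat-nu}. Indeed, Watson's lemma gives
\[
\nu(e^{2\kappa}t)=\int_0^\infty e^{-w|\log t|}h(w)\,dw
\sim\sum_{k=1}^\infty(-1)^kh^{(k-1)}(0)\,(\log t)^{-k}\qquad(t\to0^+).
\]
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $\zeta$-function}\label{sec-zeta}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proposition}\label{prop-zeta}
For every integer $N\ge1$ there is a function $H_N$, holomorphic in $\Re s>-N$,
such that
\begin{equation}\label{zeta-mu}
\zeta(s,\Delta_L)=\frac1{\Gamma(s)}\int_{w\le N}
\frac{d\mu(w)}{\Gamma(1+w)\,(s+w)}+H_N(s)\qquad(\Re s>1/2).
\end{equation}
\end{proposition}

\begin{proof}
Sum the formula $\la_j^{-s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-t\la_j}\,dt$
over $\la_j>0$. The function $\sum_{\la_j>0}e^{-t\la_j}$ is $\cO(t^{-1/2})$ at $0$
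and decays exponentially at $\infty$. So the result converges absolutely for
$\Re s>1/2$, and the range $t\ge1$ contributes an entire function. For the finitely
many $\la_j\le0$, the function
\[
\frac1{\Gamma(s)}\int_0^1t^{s-1}e^{-t\la_j}\,dt
=\frac1{\Gamma(s)}\sum_{n=0}^\infty\frac{(-\la_j)^n}{n!\,(s+n)}
\]
is entire, and so is $\la_j^{-s}$ if $\la_j<0$. Hence $\zeta(s,\Delta_L)$ differs by
an entire function from $\Gamma(s)^{-1}\int_0^1t^{s-1}\Tr(e^{-t\Delta_L})\,dt$.
Inserting \eqref{heat-mu} gives \eqref{zeta-mu}.
\end{proof}

In \eqref{zeta-mu}, the point mass of $\mu$ at $w=k/2-1$ produces at most a simple
pole at $s=1-k/2$. For even $k$ this pole is cancelled by a zero of
$1/\Gamma(s)$, which leaves the points $1/2,-1/2,-3/2,\dots$. The continuous part of
$\mu$ contributes $1/\Gamma(s)$ times
\[
\int_0^N\frac{h(w)}{s+w}\,dw=-h(-s)\log s+h(-s)\log(s+N)
+\int_0^N\frac{h(w)-h(-s)}{w+s}\,dw .
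\]
The last two terms are holomorphic in $\Re s>-N$, because $h$ is entire. For the
first term we have
\[
\frac{h(-s)}{\Gamma(s)}=\frac{e^{-2s\kappa}}{\Gamma(s)\Gamma(1-s)}
=\frac{e^{-2s\kappa}\sin\pi s}{\pi}.
\]
As $N$ is arbitrary, this proves (3) and finishes the proof of Theorem
\ref{thm-main}. \qed

\begin{remark}\label{rem-poles}
By \eqref{zeta-mu}, the residue of $\zeta_L$ at $s=1/2-k$ is $(-1)^kb_{2k+1}/\pi$.
At $s=1/2$ it equals $R/(2\pi)$, but other residues can vanish. Indeed, the first
terms of the series in (b) give
\[
\frac{u'(R)}{u(R)}=x-\frac1{2R}-\frac1{8R^2x}+\cO(x^{-2}).
\]
For $\theta_2\ne\pi/2$, Lemma \ref{lem-asymp} then yields
$b_3=-\frac12\big(\tan\theta_2+\frac1{8R}\big)$. So there is no pole at $s=-1/2$ when
$\tan\theta_2=-1/(8R)$.
\end{remark}

\begin{remark}
The same proof covers the Friedrichs realization: take $\eps=0$, so that $u=I$,
and omit the continuous part of $\mu$. The $b_k$ are unchanged. By
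\eqref{heat-nu}, the heat trace of $\Delta_L$ therefore exceeds that of the
Friedrichs realization with the same $\theta_2$ by
$\nu(e^{2\kappa}t)+\cO(t^\infty)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun (eds.), \emph{Handbook of
mathematical functions}, Dover, New York, 1992.

\bibitem{AHK} T. Aissiou, L. Hillairet and A. Kokotov, \emph{Determinant of
pseudo-laplacians}, arXiv:1202.4027.

\bibitem{ABD} S. Albeverio, Z. Brze\'zniak and L. Dabrowski, \emph{Fundamental
solution of the heat and Schr\"odinger equations with point interaction},
J. Funct. Anal. \textbf{130} (1995), 220--254.

\bibitem{Al} S. B. Allan, J. H. Kim, G. Michajlyszyn, R. Nichols and D. Rung,
\emph{Explicit Krein resolvent identities for singular Sturm--Liouville operators
with applications to Bessel operators}, arXiv:1908.05392.

\bibitem{BS} J. Br\"uning and R. Seeley, \emph{The resolvent expansion for second
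order regular singular operators}, J. Funct. Anal. \textbf{73} (1987), 369--429.

\bibitem{DDLO} W. S. Daza, J. E. Drut, C. L. Lin and C. R. Ord\'o\~nez,
\emph{Virial expansion for the Tan contact and Beth--Uhlenbeck formula from 2D
SO(2,1) anomalies}, arXiv:1801.08086.

\bibitem{Er} A. Erd\'elyi, W. Magnus, F. Oberhettinger and F. G. Tricomi,
\emph{Higher transcendental functions}, Vol.~III, McGraw--Hill, New York, 1955.

\bibitem{FMP} H. Falomir, M. A. Muschietti and P. A. G. Pisani, \emph{On the
resolvent and spectral functions of a second order differential operator with a
regular singularity}, arXiv:math-ph/0404034.

\bibitem{FPS} G. Fucci, M. Piorkowski and J. Stanfill, \emph{The spectral
$\zeta$-function for quasi-regular Sturm--Liouville operators}, arXiv:2409.06922.

\bibitem{Gi} P. B. Gilkey, \emph{Invariance theory, the heat equation, and the
Atiyah--Singer index theorem}, 2nd ed., CRC Press, Boca Raton, 1995.

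\bibitem{Ha} G. H. Hardy, \emph{Ramanujan: twelve lectures on subjects suggested
by his life and work}, Cambridge University Press, 1940.

\bibitem{KLP} K. Kirsten, P. Loya and J. Park, \emph{The very unusual properties
of the resolvent, heat kernel, and zeta function for the operator
$-d^2/dr^2-1/(4r^2)$}, J. Math. Phys. \textbf{47} (2006), 043506;
arXiv:math-ph/0511002.

\bibitem{KLP2} K. Kirsten, P. Loya and J. Park, \emph{Exotic expansions and
pathological properties of $\zeta$-functions on conic manifolds}, J. Geom. Anal.
\textbf{18} (2008), 835--888.

\bibitem{Mo} E. A. Mooers, \emph{Heat kernel asymptotics on manifolds with conic
singularities}, J. Anal. Math. \textbf{78} (1999), 1--36.

\bibitem{RN} F. Riesz and B. Sz.-Nagy, \emph{Functional analysis}, Ungar,
New York, 1955.

\bibitem{Ve} B. Vertman, \emph{The exotic heat-trace asymptotics of a
regular-singular operator revisited}, arXiv:1301.7288.

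\bibitem{Wa} G. N. Watson, \emph{A treatise on the theory of Bessel functions},
2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
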